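\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Complex}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Subordination for convex kernels]{On subordination of resolvent families\\ with convex kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ generate a bounded $\alpha$-times resolvent family on a Banach
space $X$, $1\le\alpha\le2$, for instance a $C_0$-semigroup or a cosine
function. We prove a subordination principle for the Volterra equation
with kernel $g_{\alpha-1}*b$, where $b$ is any nonnegative, nonincreasing,
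convex function; log-convexity is not assumed. The equation is well-posed
on the real interpolation spaces between $X$ and $D(A)$, and in $X$ it loses
at most a double logarithm of a derivative. This loss is sharp, and for a
generic convex $b$ the one-dimensional viscoelastic wave equation is
ill-posed in $L^p$ for all $p\neq2$. The solution operators are bounded for
all $\varkappa$-monotone $b$ and all such $A$ if and only if $\varkappa>2$.
\end{abstract}

\maketitle

\section{Introduction}

Consider, on a Banach space $X$, the Volterra equation
\begin{equation}\label{V}
u(t)=x+A\int_0^ta(t-s)u(s)\,ds,\quad t\ge0,
\end{equation}
with a closed densely defined operator $A$ and a scalar kernel $a$. When it
is well-posed, its solution operators form a resolvent family. The kernel
$g_\alpha(t)=t^{\alpha-1}/\Gamma(\alpha)$ gives the $\alpha$-times
resolvent families $S_\alpha$, which are $C_0$-semigroups for $\alpha=1$
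and cosine functions for $\alpha=2$. A subordination principle solves one
such equation by integrating the solution of another. Bajlekova \cite{Baj}
lowered the order $\alpha$ in this way, and Li, Chen and Li \cite{LCL}
obtained a generalized principle in which the generator is replaced by a
fractional power as well.

The kernels of viscoelasticity and of heat conduction with memory are in
general not powers. We shall study kernels of the form
\begin{equation}\label{a}
a=g_{\alpha-1}*b,\quad 1\le\alpha\le2 .
\end{equation}
For $\alpha=1$ this means $a=b$. For $\alpha=2$, (\ref{V}) is the equation
$u'=b*Au$ of a material with relaxation function $b$. The classical
hypothesis is that $b$ is nonnegative, nonincreasing and convex, and it is
sufficient for well-posedness when $-A$ is a positive selfadjoint operator
on a Hilbert space (see Carr and Hannsgen \cite{CH}).

On Banach spaces the basic result is due to Pr\"uss (\cite{Pr1},
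\cite[Section 4]{Pr2}): if $A$ generates a cosine function and $b$ is in
addition \emph{log-convex}, then $u'=b*Au$ is well-posed. The analogue for
semigroups goes back to Cl\'ement and Nohel \cite{CN}. Log-convexity makes
$\widehat a^{\,-1/\alpha}$ a Bernstein function, so that the solution is an
average of $S_\alpha$ with respect to a probability measure. Recent
subordination theorems for memory kernels, such as \cite{BB,BBB,KL}, also
rely on positivity. Without positivity, the results known to us require
either that the equation be parabolic, or that $b$ be regular enough at the
origin for a perturbation argument (see \cite[Sections 1--3]{Pr2}). Thus the
following questions arise.

$(Q_1)$ Is there a subordination principle for all convex $b$, on all Banach
spaces?

$(Q_2)$ If regularity is lost in such a principle, what is the exact loss?

$(Q_3)$ Which order of monotonicity of $b$ guarantees that nothing is lost?

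Our first purpose is to answer $(Q_1)$ in the affirmative. Let
$\|S_\alpha(t)\|\le M$. We show in Theorem \ref{main} that for every convex
$b$ there is a resolvent family on each space $(X,D(A))_{\theta,q}$,
$q<\infty$, and that
\[
\|u(t)\|\le CM\|x\|\,\log\log\Big(16+\widehat a(1/t)\frac{\|Ax\|}{\|x\|}\Big)
\]
with an absolute constant $C$. If $b$ is monotone of some real order
$\varkappa>2$, the double logarithm can be omitted. Convexity is the case
$\varkappa=2$.

Our second purpose is to show that these statements are optimal (Theorem
\ref{sharp}), which settles $(Q_2)$ and $(Q_3)$. The double logarithm is
attained on $L^1(\Real)$. For a generic convex $b$, the equation
$u_t=b*u_{xx}$ has no resolvent family on any $L^p(\Real)$ with $p\ne2$, so
log-convexity cannot simply be replaced by convexity in the theorem of
Pr\"uss. For $\varkappa<2$ even scalar solutions may grow exponentially.

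The main difficulty is that the measure $b''$ is arbitrary. It may leave some
frequencies almost undamped, as piecewise linear kernels are known to do
(Hannsgen \cite{Ha}), and $\widehat b$ need not have the smoothness required
by multiplier theorems. We regard the Laplace transform of the irregular
part of $b''$ as an independent variable in the unit disc, and estimate a
smooth function of two variables. A device of this kind is familiar from
compound Poisson approximation (cf.\ Le Cam \cite{LC}). We then show that on
an undamped range of frequencies $[r,r^{5/4}]$ the symbol is close to a single
Bernstein function. The double logarithm counts these ranges.

Section 2 contains the notation and elementary facts on convex kernels.
The subordination principle is proved in Section 3. In Section 4 we
prove its sharpness and give two applications.

\section{Preliminaries}

In what follows $X$ is a complex Banach space, $A$ is closed and densely
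defined, $1\le\alpha\le2$, $\gamma:=1/\alpha$, and $g_0$ is the Dirac measure.
A hat denotes the Laplace transform, and powers are principal. The letters
$c,C$ denote positive absolute constants, unless a dependence is indicated.

\begin{defn}
A \emph{mild solution} of (\ref{V}) is a function $u\in C([0,\infty);X)$ with
$(a*u)(t)\in D(A)$ which satisfies (\ref{V}) for all $t\ge0$. A
\emph{resolvent family} for $A$ with kernel $a$ is a strongly continuous
family $\{S(t)\}_{t\ge0}\subset B(X)$ which commutes with $A$ and satisfies
$S(t)x=x+(a*S)(t)Ax$ for $x\in D(A)$. If $a=g_\alpha$, we say that $A$
generates the \emph{$\alpha$-times resolvent family} $S_\alpha=S$.
\end{defn}

\begin{lem}\cite{Baj}\label{laplace}
Let $S_\alpha$ be strongly continuous and $\|S_\alpha(t)\|\le Me^{\omega_0t}$,
$\omega_0\ge0$. Then $S_\alpha$ is the $\alpha$-times resolvent family
generated by $A$ if and only if $\lambda^\alpha\in\rho(A)$ and
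$\widehat{S_\alpha}(\lambda)=\lambda^{\alpha-1}(\lambda^\alpha-A)^{-1}$ for
$\re\lambda>\omega_0$.
\end{lem}

For such $A$, $0<\theta<1$ and $1\le q\le\infty$ we set
\[
K(s,x):=\inf_{y\in D(A)}\big(\|x-y\|+s\|Ay\|\big),\qquad
[x]_{\theta,q}:=\|s^{-\theta}K(s,x)\|_{L^q((0,\infty),ds/s)} .
\]
Then $\|x\|+[x]_{\theta,q}$ is an equivalent norm on the real interpolation
space $X_{\theta,q}:=(X,D(A))_{\theta,q}$. Moreover
$[x]_{\theta,\infty}\le C[x]_{\theta,q}$, and $D(A^2)$ is dense in
$X_{\theta,q}$ if $q<\infty$ (see \cite{BL}).

\begin{defn}[cf.\ \cite{Wi}]
Let $\varkappa>1$. A nonzero $b\in L^1_{loc}[0,\infty)$ is
\emph{$\varkappa$-monotone} if
$b(t)=b_\infty+\int_{(0,\infty)}(y-t)_+^{\varkappa-1}\,\nu(dy)$ for some
$b_\infty\ge0$ and some positive measure $\nu$. A $2$-monotone function is
called a \emph{convex kernel}.
\end{defn}

By the Beta integral these classes decrease as $\varkappa$ increases. The
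convex kernels are exactly the nonzero, locally integrable, nonnegative,
nonincreasing, convex functions; $b(0+)=\infty$ is allowed. For a convex
kernel let $\Pi$ be the measure $b''$ on $(0,\infty)$. Then
$\int\min(s,s^2)\Pi(ds)<\infty$, and
\begin{equation}\label{bhat}
\widehat b(\lambda)=\frac{b_\infty}\lambda+\int s^2\ell(s\lambda)\,\Pi(ds),\quad
\ell(z):=\frac{e^{-z}-1+z}{z^2}=\int_0^1(1-u)e^{-uz}du .
\end{equation}
With $a$ as in (\ref{a}) we put
\[
\psi(\lambda):=\lambda^{1-\gamma}\,\widehat b(\lambda)^{-\gamma},
\quad\mbox{so that}\quad\psi^\alpha=1/\widehat a .
\]
For $r>0$ we shall use the quantities
\begin{gather*}
d(r):=b_\infty+\int_{(1/r,\infty)}s\,\Pi(ds),\qquad
V(r):=\int_{(0,1/r]}s^2\,\Pi(ds),\\
m(r):=d(r)+rV(r)=b_\infty+\int\min(s,rs^2)\,\Pi(ds),\\
w(r):=\Pi(1/r,\infty)+r^2V(r)=\int\min(1,r^2s^2)\,\Pi(ds),\\
\eps(r):=\frac{rV(r)}{m(r)},\qquad h(r):=\frac{w(r)}{m(r)},\qquad
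\sigma(r):=\frac{m(r)}{r^\alpha}.
\end{gather*}
Clearly $0<m\le b(0+)$, the functions $m$ and $w$ are nondecreasing, and $V$,
$m(r)/r$ and $\sigma$ are nonincreasing.

\begin{lem}\label{basic}
For a convex kernel $b$ the following hold.

(a) If $\re\lambda>0$, then $\re\widehat b(\lambda)>0$ and
$|\arg\psi(\lambda)|\le|\arg\lambda|$. If moreover $b(0+)<\infty$, then
$\re\psi(\lambda)\ge b(0+)^{-\gamma}\re\lambda$.

(b) $c\,\sigma(r)\le\widehat a(r)\le C\sigma(r)$.

(c) If $r\le R$, then $m(R)\le m(r)+(R-r)V(r)$. In particular,
$\sigma(2r)\le\frac34\sigma(r)$ whenever $\eps(r)\le\frac12$.

(d) If $r\le R$, then $m(R)\le m(r)+w(R)/r$ and $h(r)\le\min(r,2h(R))$.
\end{lem}

\begin{proof}
(a) The function $\ell$ is bounded on the right half-plane and
$\re\ell(iy)=(1-\cos y)/y^2\ge0$. Hence $\ell$, $\widehat b$ and $\psi$ have
positive real parts there. As $\psi$ is real on $(0,\infty)$, its Herglotz
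representation reads
$\psi(\lambda)=\psi_\infty\lambda+\int_{[0,\infty)}(\lambda+y^2/\lambda)^{-1}\nu(dy)$,
with $\nu\ge0$ and $\psi_\infty=\lim_{r\to\infty}\psi(r)/r=b(0+)^{-\gamma}$.
Both assertions on $\psi$ follow.

(b) holds because $\ell(y)$ is comparable to $\min(1,1/y)$ for $y>0$, and
(c) because $m(R)\le d(r)+RV(r)$.

(d) The integrands of $m(R)$ and $m(r)$ differ only for $s<1/r$, where
$\min(s,Rs^2)\le r^{-1}\min(1,R^2s^2)$. This gives the first inequality.
Obviously $w(r)\le rm(r)$, and therefore
$h(r)m(R)\le w(r)+h(r)w(R)/r\le2w(R)$.
\end{proof}

Finally, we fix an even $\varphi\in C_c^\infty(-2,2)$ with $0\le\varphi\le1$
and $\varphi=1$ on $[-1,1]$, and we put $\chi(\xi):=\varphi(\xi)-\varphi(2\xi)$.

\section{The subordination principle for convex kernels}

We now state the main result. Its three parts correspond to the questions
$(Q_1)$--$(Q_3)$. The number $C_0$ in it is an absolute constant.

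\begin{thm}\label{main}
Let $1\le\alpha\le2$, let $A$ generate an $\alpha$-times resolvent family with
$\|S_\alpha(t)\|\le Me^{\omega_0t}$, where $M\ge1$ and $\omega_0\ge0$, and let
$a=g_{\alpha-1}*b$ with a convex kernel $b$. If $\omega_0=0$, put $\omega_1=0$.
If $\omega_0>0$, assume $b(0+)<\infty$ and put
$\omega_1=C_0\omega_0b(0+)^{\gamma}$.

(a) Let $0<\theta<1$ and $1\le q\le\infty$. For each $x\in X_{\theta,q}$,
(\ref{V}) has a unique mild solution $S(t)x$, and for $t>0$
\begin{align}
\|S(t)x-x\|&\le C_\theta Me^{\omega_1t}\,\widehat a(1/t)^\theta[x]_{\theta,q},\label{a1}\\
[S(t)x]_{\theta,q}&\le C_\theta Me^{\omega_1t}[x]_{\theta,q}.\label{a2}
\end{align}
If $q<\infty$, then $S$ is a resolvent family for the part of $A$ in
$X_{\theta,q}$. For every $\omega>\omega_1$ the subordination formula
\begin{equation}\label{sub}
S(t)x=\lim_{n\to\infty}\int_0^\infty f_n(t,\tau)S_\alpha(\tau)x\,d\tau,\quad t>0,
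\end{equation}
holds, where
\[
f_n(t,\tau)=\frac1{2\pi}\int_\Real e^{\lambda t}
\varphi\Big(\frac\xi{2^n\omega}\Big)\frac{\psi(\lambda)}\lambda
e^{-\tau\psi(\lambda)}d\xi,\quad\lambda=\omega+i\xi .
\]

(b) For $0\ne x\in D(A)$ and $t>0$,
\[
\|S(t)x\|\le CMe^{\omega_1t}\|x\|
\log\log\Big(16+\widehat a(1/t)\frac{\|Ax\|}{\|x\|}\Big).
\]

(c) If $b$ is $\varkappa$-monotone for some $\varkappa>2$, then $S$ extends to
a resolvent family on $X$, and $\|S(t)\|\le C_\varkappa Me^{\omega_1t}$.
\end{thm}

\begin{rem}
The constants do not depend on $X$, $A$, $\alpha$ or $b$. Part (c) complements
the theorem of Pr\"uss and does not contain it: a $\varkappa$-monotone kernel
may have compact support, while a log-convex kernel need not be
differentiable.
\end{rem}

The proof rests on four lemmas. The first concerns a function of two
variables. Let
\begin{equation}\label{par}
\eta>0,\qquad 0\le v\le1,\qquad 1-v\le d\le1,\qquad 0\le N\le1,
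\end{equation}
and let $\varrho$ be a probability measure on $[0,1]$. For $z=\eta+i\xi$,
$\frac12\le|\xi|\le2$, and $|\zeta|\le1$ put
\begin{gather*}
\beta:=\frac dz+v\int\ell(sz)\varrho(ds)-\frac{N(1-\zeta)}{z^2},\\
P:=z^{1-\gamma}\beta^{-\gamma},\qquad\tilde P:=z+\gamma N(1-\zeta).
\end{gather*}
For $j\in\{-1,0,1\}$, integers $n\ge0$, $u\in\Real$ and $\tau\ge0$ let
\[
F_n(u,\tau):=\frac1{4\pi^2}\int_\Real\int_{-\pi}^\pi e^{iu\xi+in\vartheta}
\frac{\chi(\xi)}zP^{1+j\alpha}e^{-\tau P}\,d\vartheta\,d\xi,
\quad\zeta=e^{-i\vartheta},
\]
and let $\tilde F_n$ be defined likewise with $\tilde P$ and $j=0$. We write
\[
L:=(1+\gamma N\tau)^{1/2},\qquad U:=1+|u-\tau|,\qquad W:=1+|n-\gamma N\tau|/L .
\]

\begin{lem}\label{two}
There is an absolute constant $j_0\ge8$, $j_0\in\mathbb N$, such that for
$\eta\le2^{-j_0}$ we have $\re\beta>0$, $c\le|P|\le C$, and
\begin{align}
|F_n|&\le Ce^{-c(\eta+v)\tau}L^{-1}(UW)^{-10},\qquad
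|\tilde F_n|\le Ce^{-c\eta\tau}L^{-1}(UW)^{-10},\label{F}\\
|F_n-\tilde F_n|&\le C(N+v/\eta)^{1/2}e^{-c\eta\tau}L^{-1}(UW)^{-5}
\qquad(j=0).\label{FF}
\end{align}
The bounds (\ref{F}) remain true if $\chi(\xi)$ is replaced by $\chi(\xi)/(i\xi)$.
\end{lem}

\begin{proof}
We have $\re\ell(iy)\ge\frac13$ for $|y|\le2$, and $|\ell'|\le\frac16$ on the
right half-plane. So $\re\ell(sz)\ge\frac14$ for $0\le s\le1$ and
$\eta\le\frac12$. Since $-z^{-2}=\xi^{-2}+O(\eta)$ and
$\re(1-\zeta)\ge\frac12|1-\zeta|^2$,
\[
\re\beta\ge\tfrac15d\eta+\tfrac14v+\tfrac18N|1-\zeta|^2-C\eta N|1-\zeta|
\ge c(\eta+v+N|1-\zeta|^2)
\]
if $\eta$ is small. Consequently
$|\beta-1/z|\le C(v+N|1-\zeta|)\le C|\beta|^{1/2}$, which gives
$c\le|\beta|\le C$ and $c\le|P|\le C$. From
$|\arg P|\le\frac\pi2-\gamma\re\beta/|\beta|$ we obtain $\re P\ge c\re\beta$.
Thus, for $\zeta=e^{-i\vartheta}$ with $|\vartheta|\le\pi$,
\begin{equation}\label{damp}
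\re P\ge c\Delta,\quad\re\tilde P\ge c\tilde\Delta,\quad\mbox{where}\quad
\tilde\Delta:=\eta+N\vartheta^2,\quad\Delta:=\tilde\Delta+v .
\end{equation}

For $0\le s\le1$ the point $1/z+s(\beta-1/z)$ is the value of $\beta$ for the
parameters $sv$, $1-s(1-d)$, $sN$, which again satisfy (\ref{par}). We may
therefore apply Taylor's formula along this segment, and get
$P=z-\gamma z^2(\beta-1/z)+(\beta-1/z)^2Q_0$. Since $0\le1-d\le v$, it follows
that
\begin{equation}\label{taylor}
P=\tilde P+vQ_1+N^2\vartheta^2Q_2,\qquad
\tilde P=i\xi+i\gamma N\vartheta+\eta+N\vartheta^2Q_3 .
\end{equation}
Here each derivative of $Q_0,\dots,Q_3$ in $(\xi,\vartheta)$ is bounded by a
constant depending only on its order.

Let $Q:=P-i\xi-i\gamma N\vartheta$. By (\ref{taylor}) and
$\tau N|\vartheta|\le CL(\tau\Delta)^{1/2}$ we have
$|\partial_\xi^k\partial_\vartheta^l(\tau Q)|\le C(1+\tau\Delta)L^l$ for
$k,l\le10$. Together with (\ref{damp}) this yields
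\[
\big|\partial_\xi^k\partial_\vartheta^l\big(\chi z^{-1}P^{1+j\alpha}e^{-\tau Q}\big)\big|
\le CL^le^{-c\tau\Delta}.
\]
Now integrate by parts against
$e^{i(u-\tau)\xi+i(n-\gamma N\tau)\vartheta}$. The terms at
$\vartheta=\pm\pi$ cancel, because
$e^{-i\gamma N\tau\vartheta}\partial_\vartheta^l(e^{i\gamma N\tau\vartheta}f)$
is $2\pi$-periodic whenever $f$ is. Since
$\int_{-\pi}^\pi e^{-c\tau N\vartheta^2}d\vartheta\le C/L$, we obtain the bound
for $F_n$. The same argument applies to $\tilde F_n$, with $\tilde\Delta$ in
place of $\Delta$, and to the amplitude $\chi/(i\xi)$.

Finally, $|P-\tilde P|\le C(N+v/\eta)\tilde\Delta$ by (\ref{taylor}). So by
(\ref{damp})
\[
|Pe^{-\tau P}-\tilde Pe^{-\tau\tilde P}|
\le C(N+v/\eta)(1+\tau)\tilde\Delta e^{-c\tau\tilde\Delta},
\]
and hence $|F_n-\tilde F_n|\le C(N+v/\eta)/L$. The geometric mean of this
bound and (\ref{F}) is (\ref{FF}).
\end{proof}

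\begin{lem}\label{sum}
Let $L_n:=(1+n)^{1/2}$. Then $L\le L_nW$. Moreover, for every nonincreasing
real sequence $(u_n)_{n\ge0}$,
\[
\sum_{n\ge0}\int_0^\infty L^{-1}(UW)^{-5}\Big|_{u=u_n}\,d\tau\le C .
\]
\end{lem}

\begin{proof}
Since $|L_n-L|\le W-1$, we have $L\le L_nW$ and $L_n\le LW$. With
$y_n:=n-\gamma Nu_n$ it follows that $1+|y_n|/L_n\le W^2U$. So the integrand is
at most $L_n^{-1}(1+|y_n|/L_n)^{-2}U^{-3}$, and $\int U^{-3}d\tau\le1$. Now
$y_{n+1}-y_n\ge1$. If $n_0$ is the first index with $y_{n_0}\ge0$, then
$|y_n|\ge|n-n_0|-1$, whence $1+|y_n|/L_n\ge\frac12(1+|L_n-L_{n_0}|)$. It
remains to note that, for each integer $l\ge1$, the sum of $L_n^{-1}$ over
$l\le L_n<l+1$ is at most $3$.
\end{proof}

We now fix $C_0:=\max(2,1/c)$, with $c$ as in (\ref{F}) and (\ref{FF}). Let
$\omega>\omega_1$ and $\D:=\{2^n\omega:n\ge j_0\}$. For a function $F$ on the
line $\re\lambda=\omega$ and $r\in\D$ we put
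\[
[F]_r(t):=\frac1{2\pi}\int_\Real e^{(\omega+i\xi)t}\chi(\xi/r)F(\omega+i\xi)\,d\xi,
\quad t\in\Real .
\]
We define $[F]_{\rm low}$ in the same way with the cut-off
$\varphi(2\xi/\min\D)$. Let
\[
\Phi_j(\lambda,\tau):=\lambda^{-1}\psi(\lambda)^{1+j\alpha}e^{-\tau\psi(\lambda)},
\qquad\Phi:=\Phi_0,
\]
so that $f_n=[\Phi]_{\rm low}+\sum_{r\le2^n\omega}[\Phi]_r$ for $n\ge j_0$. For
functions of $\tau$, and likewise for measures, we use the norm
$\|f\|_*:=\int_0^\infty e^{\omega_0\tau}|f(\tau)|\,d\tau$.

A triple $(R,\mu,N)$ of positive numbers is called \emph{admissible} for
$r\in\D$ if $R\ge r$, $\Pi(1/R,\infty)\le Nr\mu$, and (\ref{par}) holds with
\[
\eta=\omega/r,\qquad v=rV(R)/\mu,\qquad d=d(R)/\mu .
\]
Then $\mu\le m(R)\le b(0+)$. The triple $(r,m(r),1)$ is always admissible, with
$v=\eps(r)$. To an admissible triple we attach the Bernstein function
\begin{equation}\label{bern}
\tilde\psi(\lambda):=\mu^{-\gamma}\Big(\lambda+\frac\gamma\mu
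\int_{(1/R,\infty)}(1-e^{-s\lambda})\,\Pi(ds)\Big)
\end{equation}
and $\tilde\Phi:=\lambda^{-1}\tilde\psi e^{-\tau\tilde\psi}$.

The following notion is needed only for part (c) of the theorem. For $T>0$ we
say that $\Pi$ is \emph{$T$-smooth on} $[R_1,R_2]$ if there is a measure
$0\le\Pi_1\le\Pi$ on $(1/R_1,\infty)$, of mass $|\Pi_1|\ge T\omega\,m(R_2)$,
such that $\Pi_1/|\Pi_1|$ has a density whose total variation on $\Real$ is at
most $R_1/T$.

\begin{lem}\label{block}
Let $r\in\D$, $t\in\Real$, and let $(R,\mu,N)$ be admissible for $r$.

(a) $\|[\Phi_j]_r(t)\|_*\le Ce^{\omega t}\sigma(r)^{-j}(1+|t|r\eps(r))^{-1/2}$
for $j=-1,0,1$.

(b) $\|[\Phi-\tilde\Phi]_r(t)\|_*\le Ce^{\omega t}(N+v/\eta)^{1/2}$.

(c) If $\Pi$ is $T$-smooth on $[R_1,R_2]\supset[r,R]$ and $t\ge1/\omega$, then
\[
\|[\Phi]_r(t)\|_*+\|[\tilde\Phi]_r(t)\|_*\le Ce^{\omega t}/T .
\]
\end{lem}

\begin{proof}
Take the image of $(Nr\mu)^{-1}\Pi|_{(1/R,\infty)}$ under $s\mapsto rs$ and
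complete it by an atom at $0$ to a probability measure $\nu$. Its mean is at
most $d/N\le1/N$. Let $\varrho$ be the image of $V(R)^{-1}s^2\Pi|_{(0,1/R]}$
under the same map ($\varrho$ is arbitrary if $V(R)=0$). With
$\zeta=\widehat\nu(z)$ and $\kappa:=r\mu^{-\gamma}$, (\ref{bhat}) gives
\begin{equation}\label{scale}
\widehat b(rz)=\frac\mu r\beta,\qquad\psi(rz)=\kappa P,\qquad
\tilde\psi(rz)=\kappa\tilde P .
\end{equation}
For fixed $\tau$, the Taylor series of $P^{1+j\alpha}e^{-\tau P}$ in $\zeta$
converges absolutely on $|\zeta|\le1$, uniformly in $\xi$. Let
$0=Z_0\le Z_1\le\cdots$ be the random walk with step law $\nu$. Substituting
$\zeta^n=\E e^{-zZ_n}$ we find
\begin{equation}\label{walk}
[\Phi_j]_r(t,\tau/\kappa)=\kappa^{1+j\alpha}e^{\omega t}\,
\E\sum_{n\ge0}e^{-\eta Z_n}F_n(rt-Z_n,\tau),
\end{equation}
and similarly for $\tilde\Phi$. Since $\omega_0/\kappa\le\eta/C_0$, the weight
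in $\|\cdot\|_*$ is absorbed by the factor $e^{-c\eta\tau}$ in Lemma \ref{two}.
So (b) follows from (\ref{FF}) by applying Lemma \ref{sum} to each path, with
$u_n=rt-Z_n$.

(a) We use the triple $(r,m(r),1)$, for which $\kappa^\alpha=1/\sigma(r)$. Let
$Z^*:=\sup_{n\ge1}Z_n/n$. The maximal ergodic inequality gives
$\mathbb P(Z^*>y)\le1/y$, so $\E(1+Z^*)^{1/2}\le C$. As $n\le2(1+\tau)W$,
\[
r|t|\le U+\tau+nZ^*\le2(1+Z^*)(1+\tau)UW .
\]
Since $v\le1$, it follows that
\[
e^{-cv\tau}\le C(1+v\tau)^{-1/2}\le C(1+vr|t|)^{-1/2}\big((1+Z^*)UW\big)^{1/2}.
\]
We insert this in (\ref{F}) and conclude by Lemma \ref{sum}.

(c) We have $\nu\ge p\nu_1$, where $p=|\Pi_1|/(Nr\mu)$ and $\nu_1$ is a
probability measure with a density $g$ of variation at most $1/T$. Realize the
walk so that its steps are independently marked with probability $p$, the marked
steps having law $\nu_1$. Let $J$ be the index of the first marked step and $Y$
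its size. We split the sum in (\ref{walk}) at $n=J$.

If $n<J$, then $\gamma N\tau\le L^2\le JW^2$ by Lemma \ref{sum}, and so
\[
rt\le U+\tau+Z_n\le3UW^2(J/N+Z_J).
\]
By Wald's identity $\E(J/N+Z_J)\le2/(pN)$. Hence, by (\ref{F}) and Lemma
\ref{sum}, these terms contribute at most
$Ce^{\omega t}/(pNrt)=Ce^{\omega t}\mu/(t|\Pi_1|)\le Ce^{\omega t}/T$.

To treat $n\ge J$, note that $Z_n':=Z_n-Y1_{\{n\ge J\}}$ is nondecreasing, and
that $Y$ has density $g$ and is independent of $(J,Z')$. So this part of the
expectation equals
\[
\E\sum_{n\ge J}e^{-\eta Z'_n}\int F_n(rt-y-Z_n',\tau)\,e^{-\eta y}g(y)\,dy .
\]
By the last assertion of Lemma \ref{two}, $F_n$ has a primitive in $u$ which
satisfies (\ref{F}). The function $e^{-\eta y}g(y)$ has variation at most $2/T$.
An integration by parts in $y$ and Lemma \ref{sum} again give the bound
$Ce^{\omega t}/T$. The proof for $\tilde\Phi$ is the same.
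\end{proof}

The next lemma shows that a whole range of frequencies may cost no more than a
single dyadic block.

\begin{lem}\label{band}
Let $0<R_1\le R_2$, $2h(R_2)\le R_1$, $I=\D\cap[R_1,R_2]$ and $t\ge1/\omega$. Then
\[
\Big\|\sum_{r\in I}[\Phi]_r(t)\Big\|_*\le Ce^{\omega t}.
\]
If $\Pi$ is $T$-smooth on $[R_1,R_2]$, the right side can be replaced by
$Ce^{\omega t}T^{-1/2}$.
\end{lem}

\begin{proof}
Put $\mu:=d(R_2)$. Since $R_2V(R_2)\le w(R_2)/R_2\le m(R_2)/2$, we have
$\mu\ge m(R_2)/2$ and $\Pi(1/R_2,\infty)\le w(R_2)\le R_1\mu$. Hence
$(R_2,\mu,R_1/r)$ is admissible for each $r\in I$, and the function
$\tilde\psi$ does not depend on $r$. Here
\[
v/\eta=D_r:=r^2V(R_2)/(\omega\mu),\qquad\mbox{and}\qquad tr\eps(r)\ge D_r/2 .
\]
Let $I':=\{r\in I:D_r\le1\}$ and write
\begin{equation}\label{split}
\sum_{I}[\Phi]_r=\sum_{I\setminus I'}[\Phi]_r+\sum_{I'}[\Phi-\tilde\Phi]_r
+\sum_{I'}[\tilde\Phi]_r .
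\end{equation}
Put $\delta_r:=1/D_r$ on $I\setminus I'$ and $\delta_r:=R_1/r+D_r$ on $I'$.
Summing geometric series we get $\sum_I\delta_r^{1/4}\le C$. By Lemma
\ref{block} (a) and (b), the terms of the first two sums have norm at most
$Ce^{\omega t}\delta_r^{1/2}$. In the $T$-smooth case, the geometric mean with
Lemma \ref{block} (c) gives $Ce^{\omega t}\delta_r^{1/4}T^{-1/2}$. So these two
sums satisfy the required bounds.

For the third sum, let $(\Lambda_\tau)_{\tau\ge0}$ be the subordinator with
Laplace exponent $\tilde\psi$ and let $\Theta_s:=\inf\{\tau:\Lambda_\tau>s\}$.
Because of the drift, $\Theta_s\le\mu^\gamma s$. Let $p_s$ be $e^{-\omega s}$
times the law of $\Theta_s$ for $s>0$, and $p_s:=0$ for $s\le0$. Then
$\|p_s\|_*\le1$. From
$\int_0^\infty e^{-\lambda s}\mathbb P(\Theta_s>\tau)\,ds
=\lambda^{-1}e^{-\tau\tilde\psi(\lambda)}$ we see that
$\int e^{-i\xi s}p_s\,ds=\tilde\Phi(\omega+i\xi,\tau)\,d\tau$. Therefore
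\[
\sum_{I'}[\tilde\Phi]_r(t,\tau)\,d\tau=e^{\omega t}\int_\Real\phi(t-s)\,p_s\,ds,
\]
where $\phi$ is the inverse Fourier transform of $\sum_{I'}\chi(\xi/r)$. This
sum telescopes, so $\int\phi=0$ and $\int(1+R_1|u|)|\phi(u)|\,du\le C$. The
first assertion follows. For the second we may assume $T\ge1$, and it suffices
to show that
\begin{equation}\label{lip}
\|p_s-p_t\|_*\le C(1+R_1|s-t|)/T,\quad s\in\Real .
\end{equation}

Since $T\omega\,m(R_2)\le|\Pi_1|\le R_1\mu$, we have $\omega\le R_1/T$. So
(\ref{lip}) is trivial unless $|s-t|\le1/(2\omega)$, which we now assume; then
$s,t\ge1/(2\omega)$. Let $\tau_1$ be the time and $Y$ the size of the first jump
of $\Lambda$ that comes from the part $\gamma\mu^{-1-\gamma}\Pi_1$ of its L\'evy
measure. By Wald's identity,
\[
\E\Lambda_{\tau_1}=\tilde\psi'(0)\,\E\tau_1\le4\mu/|\Pi_1|\le4/(T\omega).
\]
Thus $\Lambda_{\tau_1}\le1/(2\omega)$ outside an event of probability at most
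$8/T$. In that case $\Theta_s=\Theta'(s-Y)$ and $\Theta_t=\Theta'(t-Y)$, where
$\Theta'(y):=\inf\{\tau\ge\tau_1:\Lambda_\tau-Y>y\}$. The random function
$\Theta'$ is independent of $Y$, and $Y$ has law $\Pi_1/|\Pi_1|$. Hence the laws
of $\Theta_s$ and $\Theta_t$ differ in total variation by at most
$(C+R_1|s-t|)/T$. They are carried by $[0,\mu^\gamma\max(s,t)]$, so the weight
$e^{\omega_0\tau}$ costs at most a factor $Ce^{\omega t}$. Replacing
$e^{-\omega s}$ by $e^{-\omega t}$ in $p_s$ causes an error of at most
$C\omega|s-t|\le CR_1|s-t|/T$. This proves (\ref{lip}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a) Let $\re\lambda>\omega_1$. Then $\re\psi(\lambda)>2\omega_0$ by Lemma
\ref{basic} (a). By the same lemma and Lemma \ref{laplace},
\begin{equation}\label{H}
\begin{gathered}
H(\lambda):=\lambda^{-1}(I-\widehat a(\lambda)A)^{-1}
=\int_0^\infty\Phi(\lambda,\tau)S_\alpha(\tau)\,d\tau,\\
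\|\Phi(\lambda,\cdot)\|_*\le2/\re\lambda .
\end{gathered}
\end{equation}
Let $G(\lambda):=H(\lambda)-1/\lambda$. Then $Gx=\psi^{-\alpha}HAx$ for
$x\in D(A)$, and $AH=\psi^\alpha H-\psi^\alpha/\lambda$. Fix $\omega>\omega_1$
and put $M_t:=Me^{\omega t}$. An integration by parts gives
\begin{equation}\label{scalar}
|[1/\lambda]_r(t)|\le Ce^{\omega t}(1+r|t|)^{-1}.
\end{equation}
By (\ref{scalar}) and Lemma \ref{block} (a) with $j=0$ and $j=-1$,
\begin{equation}\label{G}
\|[G]_r(t)x\|\le CM_t(1+|t|r\eps(r))^{-1/2}K(\sigma(r),x),\quad x\in X .
\end{equation}
By (\ref{H}) and $|\widehat a(\omega+i\xi)|\le\widehat a(\omega)$, also
$\|[G]_{\rm low}(t)x\|\le CM_tK(\widehat a(\omega),x)$.

Let $\D_1:=\{r\in\D:\eps(r)>\frac12\}$ and $\D_2:=\D\setminus\D_1$. By Lemma
\ref{basic}, $\sigma\le C\widehat a(\omega)$ on $\D$, and $\sigma$ decreases
at least by the factor $\frac34$ from each element of $\D_2$ to the next. So for
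$x\in X_{\theta,q}$ the series
\begin{equation}\label{series}
y(t):=[G]_{\rm low}(t)x+\sum_{r\in\D}[G]_r(t)x
\end{equation}
converges absolutely and locally uniformly on $\Real\setminus\{0\}$, and its
partial sums are bounded by
\begin{equation}\label{ybound}
C_\theta M_t\big(1+(\omega|t|)^{-1/2}\big)\widehat a(\omega)^\theta[x]_{\theta,q}.
\end{equation}
Hence $e^{-\omega t}y(t)$ is the inverse Fourier transform of
$G(\omega+i\,\cdot)x$ in the sense of tempered distributions. The function $Gx$
is holomorphic and bounded on each half-plane $\re\lambda\ge\omega>\omega_1$.
It follows that $y$ vanishes for $t<0$, is independent of $\omega$, and has
Laplace transform $Gx$.

Put $S(t)x:=x+y(t)$ for $t>0$ and $S(0)x:=x$. Formula (\ref{sub}) follows from
(\ref{series}), since $[1/\lambda]_{\rm low}(t)+\sum_r[1/\lambda]_r(t)=1$ for
$t>0$. From now on, in order to estimate $S(t)$ we always choose
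\[
\omega=\omega_1+1/t,
\]
so that $t\ge1/\omega$, $M_t=eMe^{\omega_1t}$ and
$\widehat a(\omega)\le\widehat a(1/t)$. Then (\ref{ybound}) gives (\ref{a1}). In
particular $u:=S(\cdot)x$ is continuous at $0$. Since $\widehat u=Hx$, we have
$A(\widehat a\,\widehat u)=\widehat u-x/\lambda$. As $A$ is closed, $u$ is a mild
solution (see \cite[Proposition 1.7.6]{ABHN}).

For uniqueness, let $S_0$ be the inverse Laplace transform of $\lambda^{-2}H$. It
is norm continuous, commutes with $A$, and satisfies $S_0=g_3I+A(a*S_0)$. If $v$
is continuous and $v=A(a*v)$, then $g_3*v=S_0*(v-A(a*v))=0$, so $v=0$.

Next we prove (\ref{a2}). The terms of (\ref{series}) commute with $A$, so each
of them multiplies $K(s,x)$ by at most its operator norm. By (\ref{G}) these
norms have a sum at most $CM_t$ over the low term and $r\in\D_1$. Let
$r\in\D_2$. By (\ref{scale}), $|\psi|^\alpha\le C/\sigma(r)$ on the support of
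$\chi(\xi/r)$. So Lemma \ref{block} (a) with $j=1$ and $j=0$ gives
$\|A[H]_r(t)x\|\le CM_tK(\sigma(r),x)/\sigma(r)$. Together with (\ref{scalar})
and (\ref{G}) this yields
\[
K(s,[G]_r(t)x)\le CM_t\Big(\min\Big(1,\frac s{\sigma(r)}\Big)K(\sigma(r),x)
+\frac\omega rK(s,x)\Big).
\]
Since $(\sigma(r))_{r\in\D_2}$ is lacunary, summation leads to
\[
K(s,S(t)x)\le CM_t\int_0^\infty\min(1,s/s')K(s',x)\,\frac{ds'}{s'} .
\]
Young's inequality on the multiplicative group now gives (\ref{a2}).

If $x\in D(A)$ and $Ax\in X_{\theta,q}$, then $AS(t)x=S(t)Ax$ by
(\ref{series}). So for $x\in D(A^2)$ the orbit $S(\cdot)x$ is continuous in
$D(A)$. If $q<\infty$, then $S$ is strongly continuous on $X_{\theta,q}$ by
density, and it is a resolvent family there.

(b) Write $\bar r:=r/\omega\ge2^8$, and call $r\in\D$ \emph{damped} if
$\eps(r)>\bar r^{-1/2}$. For such $r$, (\ref{G}) gives
$\|[G]_r(t)\|\le CM_t\bar r^{-1/4}$, and the sum of these bounds is at most
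$CM_t$.

Let $r$ be undamped, so that $r\in\D_2$, and put $r^*:=r\bar r^{1/4}\ge4r$. Then
\[
w(r^*)\le\Pi(1/r,\infty)+(r^*)^2V(r)\le rm(r)+r\bar r^{1/2}\eps(r)m(r)\le2rm(r).
\]
Thus $h(r^*)\le2r$, and Lemma \ref{band} applies to $[4r,r^*]$. Adding the
blocks $r$ and $2r$ and using (\ref{scalar}), we get
\begin{equation}\label{range}
\Big\|\sum_{r'\in\D\cap[r,r^*]}[G]_{r'}(t)\Big\|\le CM_t .
\end{equation}
Moreover $m(r^*)\le2m(r)$ by Lemma \ref{basic} (c), whence
$\sigma(r^*)\le C\bar r^{-1/4}\widehat a(\omega)$. By (\ref{G}) and the
lacunarity of $\sigma$ on $\D_2$,
\begin{equation}\label{tail}
\sum_{r'\in\D_2,\ r'>r^*}\|[G]_{r'}(t)x\|\le CM_t\bar r^{-1/4}\,\widehat a(1/t)\|Ax\| .
\end{equation}

Let $r_1$ be the least undamped element of $\D$, and $r_{n+1}$ the least
undamped element larger than $r_n^*$. Then $\bar r_{n+1}\ge\bar r_n^{5/4}$, so
$\bar r_n^{1/4}\ge2^{(5/4)^n}$. Use (\ref{range}) for $r_1,\dots,r_n$ and
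(\ref{tail}) for $r_n$. All remaining elements of $\D$ are damped. Hence, for
every $n\ge1$,
\[
\|S(t)x\|\le CM_t\big(n\|x\|+2^{-(5/4)^n}\widehat a(1/t)\|Ax\|\big).
\]
If the sequence stops before $r_n$, this holds even without the last term.
Choosing the least $n$ for which that term is at most $\|x\|$, we obtain (b).

(c) We may assume $2<\varkappa\le3$. In this part the constants depend on
$\varkappa$. Differentiating $b$ twice, we find a positive measure $\Sigma$ with
$\Pi=\int\Pi^y\,\Sigma(dy)$, where $\Pi^y$ is the probability measure on $(0,y)$
with density
\begin{equation}\label{beta}
(\varkappa-2)y^{2-\varkappa}(y-s)^{\varkappa-3}\ge(\varkappa-2)/y .
\end{equation}
In particular $w(r)\le\int\min(1,r^2y^2)\Sigma(dy)$, and $\Pi^y$ dominates
$(\varkappa-2)/2$ times the uniform distribution on $(y/2,y)$, whose density has
variation $4/y$. Integrating over $y\ge T/R_1$ we see that, for $T\ge2$,
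\begin{equation}\label{smooth}
\Sigma[T/R_1,\infty)\ge T\omega\,m(R_2)/64\ \Longrightarrow\
\Pi\mbox{ is $cT$-smooth on }[R_1,R_2].
\end{equation}

Let $h^*(r):=\sup_{r'\le r}h(r')$. By Lemma \ref{basic} (d),
$h(r)\le h^*(r)\le\min(r,2h(r))$. Fix $n$, and divide
$\{r\in\D:r\le2^n\omega\}$ into the intervals
\[
I_0=\{h^*\le8\omega\},\qquad I_T=\{T\omega/2<h^*\le T\omega\},\quad T=2^4,2^5,\dots
\]
By Lemma \ref{band}, $\|\sum_{I_0}[\Phi]_r(t)\|_*\le Ce^{\omega t}$. For
$r\in I_T$ we have
\[
T\omega/4\le h(r)\le T\omega\le2r .
\]

We first claim that $\|[\Phi]_r(t)\|_*\le Ce^{\omega t}T^{-1/4}$ for each
$r\in I_T$. If $\Sigma[\sqrt T/r,\infty)\ge w(r)/2$, then $\Pi$ is
$c\sqrt T$-smooth on $[r,r]$ by (\ref{smooth}), and the claim follows from Lemma
\ref{block} (c). Otherwise, by (\ref{beta}),
\[
r^2V(r)\ge c\int\frac{\min(1,ry)^3}{ry}\Sigma(dy)
\ge\frac c{\sqrt T}\int_{y<\sqrt T/r}\min(1,r^2y^2)\Sigma(dy)
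\ge\frac{c\,w(r)}{2\sqrt T}.
\]
Then $tr\eps(r)\ge c\sqrt T$, and the claim follows from Lemma \ref{block} (a).

Now let $R:=\min I_T$, $R_1:=T^2R$ and $R_2:=\max I_T$. At most $2\log_2T$
elements of $I_T$ lie below $R_1$, and for them we use the claim. Suppose that
$R_1\le R_2$. We have $2h(R_2)\le4R\le R_1$, and by Lemma \ref{basic} (d)
\[
m(R_2)\le m(4R)+w(R_2)/(4R)\le4m(R)+m(R_2)/2 .
\]
Hence $m(R_2)\le8m(R)$ and $w(R_2)\le32w(R)$. With $y_0:=T/R_1=1/(TR)$,
\[
w(R)\le\Pi[y_0,\infty)+T^{-2}w(TR)\le\Sigma[y_0,\infty)+w(R)/2 .
\]
So $\Sigma[y_0,\infty)\ge w(R)/2\ge T\omega\,m(R_2)/64$. By (\ref{smooth}) and
Lemma \ref{band}, the sum over $\D\cap[R_1,R_2]$ has norm at most
$Ce^{\omega t}T^{-1/2}$. The low term is bounded by (\ref{H}). Altogether,
\[
\|f_n(t,\cdot)\|_*\le Ce^{\omega t}\Big(1+\sum_{T=2^4,2^5,\dots}T^{-1/4}\log T\Big)
\le Ce^{\omega t}.
\]
By (\ref{sub}), $\|S(t)x\|\le CMe^{\omega_1t}\|x\|$ for $x\in D(A)$, and (c)
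follows by density.
\end{proof}

\section{Sharpness and applications}

The counterexamples are translation invariant equations on the line. For
$1<\alpha<2$ and $\re z\ge0$ the Mittag-Leffler function has the classical
representation (see e.g.\ \cite[Lemma 2.2]{AM} for $z\ge0$, and continue
analytically)
\[
E_\alpha(z^\alpha)=\frac{e^z}\alpha-\frac{\sin\pi\alpha}\pi
\int_0^\infty\frac{s^{\alpha-1}e^{-sz}}{s^{2\alpha}-2s^\alpha\cos\pi\alpha+1}\,ds .
\]
So $E_\alpha((ik)^\alpha)$, $k\in\Real$, is the Fourier transform of a
probability measure; for $\alpha=1,2$ this is obvious. By Lemma \ref{laplace}, the
operator $A_p:=(d/dx)^\alpha$ on $L^p(\Real)$, $1\le p<\infty$, with symbol
$(ik)^\alpha$, generates an $\alpha$-times resolvent family of contractions. So
does the number $(ik)^\alpha$ on $\Complex$.

Let $s_b(t,k)$ be the solution of $s=1+(ik)^\alpha a*s$. By (\ref{sub}), the
solution operator $S(t)$ for $A_p$ acts on Schwartz functions as the Fourier
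multiplier $s_b(t,\cdot)$. We write $\mathcal F$ for the Fourier transform in $x$
and $\|\cdot\|_{M_p}$ for the multiplier norm on $L^p(\Real)$. Let $\mathcal B$
be the complete metric space of convex kernels with $b(0+)=1$, with the uniform
distance.

\begin{thm}\label{sharp}
Let $1\le\alpha\le2$ and $a=g_{\alpha-1}*b$.

(a) For every $b$ in a dense $G_\delta$ subset of $\mathcal B$ and every
$p\in[1,\infty)\setminus\{2\}$, there is no resolvent family for $A_p$ with kernel $a$.

(b) For every large $R$ there are $b\in\mathcal B$, $t\in[1,2]$ and $f\in D(A_1)$
with
\[
\|f\|_1=1,\qquad\widehat a(1/t)\|A_1f\|_1\le R,\qquad\|S(t)f\|_1\ge c\log\log R .
\]

(c) If $1<\varkappa<2$ and $b(t)=(1-t)_+^{\varkappa-1}$, then there is $k>0$ such
that $\limsup_{t\to\infty}t^{-1}\log|s_b(t,k)|>0$.
\end{thm}

The idea is to produce $J$ undamped wave packets with different group
velocities. This is the usual mechanism of ill-posedness in $L^p$ (cf.\
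\cite{BTW}).

\begin{lem}\label{packets}
Let $0<\epsilon\le\frac12$ and $J\in\mathbb N$. There is an integer
$2\le q\le C(J/\epsilon)^4$ such that the kernel
\[
b=1-\epsilon+\epsilon b_J,\qquad b_J(t):=\frac1J\sum_{n=1}^J(1-q_nt)_+,\qquad
q_n:=q^{3^{n-1}},
\]
has the following properties.

(a) $\sup_{1\le t\le2}\|s_b(t,\cdot)\|_{M_p}\ge cJ^{1/p-1/2}$ for $1\le p\le2$.

(b) There is a Schwartz function $f$ with $\|f\|_1=1$, $\|f''\|_1\le Cq_J^2$ and
$\sup_{1\le t\le2}\|S(t)f\|_1\ge cJ$.
\end{lem}

\begin{proof}
Put $\delta:=(\epsilon/J)^2$, $d_n:=1-\epsilon+\epsilon n/J$, and
\[
\Omega_n:=2\pi q_n,\quad k_n:=\Omega_nd_n^{-\gamma},\quad
\alpha_n:=\alpha+1-d_0/d_n\in[1,\tfrac52],\quad v_n:=\alpha d_n^\gamma/\alpha_n .
\]
Then $1/v_n$ is the value at $y=d_n$ of the function
$(1+\gamma)y^{-\gamma}-\gamma d_0y^{-\gamma-1}$, whose derivative is
$-\gamma(1+\gamma)y^{-\gamma-2}(y-d_0)$. Hence
\begin{equation}\label{speeds}
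\tfrac12\le v_n\le1,\qquad v_{n+1}-v_n\ge\delta/6\quad(1\le n<J).
\end{equation}

Let $\lambda=i\Omega_n+z$ and $k=k_n+y$, where $\re z=1$, $y\in\Real$, and put
$\rho:=|z|+|y|$. Assume first that $\rho\le\sqrt q$. Multiplied by $\lambda$, the
Laplace transform of $(1-q_lt)_+$ equals $1-q_l(1-e^{-\lambda/q_l})/\lambda$. For
$l\le n$ we have $e^{-\lambda/q_l}=e^{-z/q_l}$, and for $l>n$ the whole
expression is $O(|\lambda|/q_n^3)$. Therefore
\begin{align*}
\lambda\widehat b(\lambda)&=d_n-(d_n-d_0)\frac z\lambda
+O\Big(\frac{\rho^2}{q|\lambda|}\Big),\\
\Big(\frac{ik}\lambda\Big)^\alpha&=\frac1{d_n}\Big(1+\alpha\frac{iyd_n^\gamma-z}\lambda\Big)
+O\Big(\frac{\rho^2}{q|\lambda|}\Big),
\end{align*}
and so
\[
1/\widehat{s_b}(\lambda,k)=\lambda\big(1-(ik/\lambda)^\alpha\lambda\widehat b(\lambda)\big)
=\alpha_n(z-iyv_n)+O(\rho^2/q).
\]
By (\ref{H}) on $X=\Complex$ we have $|\widehat{s_b}(\lambda,k)|\le2$. It follows that
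\[
\Big|\widehat{s_b}(i\Omega_n+z,k_n+y)-\frac1{\alpha_n(z-iyv_n)}\Big|\le C\rho^2/q,
\]
and this is trivially true for $\rho>\sqrt q$ as well. Fix
$0\le\phi\in C_c^\infty(1,2)$ with $\int\phi=1$. By Theorem \ref{main},
$s_b(\cdot,k)$ is bounded, and Parseval's formula on the line $\re z=1$ gives
\[
I_n(y):=\int\phi(t)e^{-i(\Omega_n+yv_n)t}s_b(t,k_n+y)\,dt
=\frac1{\alpha_n}+O\Big(\frac{1+y^2}q\Big).
\]
We can thus choose $q\le C\delta^{-2}$ such that $\re I_n(y)\ge\frac14$ for
$|y|\le1/\delta$, and such that the intervals $|k-k_n|\le1/\delta$ are disjoint
and contained in $(0,2k_J)$.

Let $\mathcal Fg=\varphi(2\,\cdot)$ and
\[
\Gamma(t,x):=\sum_{n=1}^Je^{-i(\Omega_nt+k_nx)}g\big((x+v_nt)/\delta\big).
\]
For $1\le t\le2$, (\ref{speeds}) gives $\|\Gamma(t)\|_\infty\le C$. Also
$\|\Gamma(t)\|_1\le CJ\delta$, so $\|\Gamma(t)\|_{p'}\le C(J\delta)^{1/p'}$. If
$0\le\mathcal Ff\in C_c^\infty$, then
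\begin{equation}\label{pair}
\begin{split}
\re\iint\phi(t)\,(S(t)f)(x)\,\Gamma(t,x)\,dx\,dt
&=\frac\delta{2\pi}\sum_n\int\mathcal Ff(k_n+y)\varphi(2\delta y)\re I_n(y)\,dy\\
&\ge\frac\delta{8\pi}\sum_n\int\mathcal Ff(k_n+y)\varphi(2\delta y)\,dy .
\end{split}
\end{equation}
For $\mathcal Ff=\varphi(\cdot/(2k_J))$ the last expression is at least $cJ$,
while $\|f\|_1$ is an absolute constant. This gives (b) after normalization.

For (a) take $f(x)=\sum_ne^{ik_nx}g(x/\delta)$. The last expression in
(\ref{pair}) is then at least $cJ\delta$. The summands of $f$ have disjoint
spectra, so $\|f\|_2+\|xf/\delta\|_2\le C(J\delta)^{1/2}$. By the Cauchy--Schwarz
inequality $\|f\|_1\le CJ^{1/2}\delta$, and hence
$\|f\|_p\le CJ^{1/2}\delta^{1/p}$. Now (a) follows from H\"older's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
(a) For $1\le p<2$ and $n\in\mathbb N$, let $\mathcal U_{p,n}$ be the set of
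$b\in\mathcal B$ such that $\|s_b(t,\cdot)\|_{M_p}>n$ for some $t<1/n$. By the
Neumann series, if kernels converge uniformly on $[0,t]$, then the corresponding
functions $s_b(t,\cdot)$ converge locally uniformly. The $M_p$-norm is lower
semicontinuous under such convergence. So $\mathcal U_{p,n}$ is open.

Let $b\in\mathcal B$ and $0<\epsilon\le\frac12$. Choose $J$ so large that the
lower bound in Lemma \ref{packets} (a) exceeds $n$, and put
$b^\tau:=(1-\epsilon)b+\epsilon b_J(\cdot/\tau)\in\mathcal B$. Then
$\|b^\tau-b\|_\infty\le\epsilon$, and
$b^\tau(\tau\,\cdot)\to1-\epsilon+\epsilon b_J$ uniformly on $[0,2]$ as
$\tau\to0$. Since $s_{b^\tau}(\tau t,k/\tau)=s_{b^\tau(\tau\cdot)}(t,k)$ and the
$M_p$-norm is dilation invariant, $b^\tau\in\mathcal U_{p,n}$ for small $\tau$.
So $\mathcal U_{p,n}$ is dense.

By Baire's theorem, the intersection of these sets over all $n$ and all rational
$p\in[1,2)$ is a dense $G_\delta$. The $M_p$-norm is a nondecreasing function of
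$|1/p-1/2|$. Hence for $b$ in the intersection and any $p\ne2$,
$\|s_b(t,\cdot)\|_{M_p}$ is unbounded near $t=0$. A resolvent family on $L^p$
would be locally bounded, and by uniqueness it would agree with $S$ on Schwartz
functions. So none exists.

(b) Apply Lemma \ref{packets} (b) with $\epsilon=\frac12$. We have
$\widehat a(1/t)\le t^\alpha\le4$ and
$\|A_1f\|_1\le C(\|f\|_1+\|f''\|_1)\le Cq_J^2\le\exp\exp(CJ)$. It remains to take
for $J$ the integer part of a small multiple of $\log\log R$.

(c) The standard endpoint expansion gives
\[
\re\widehat b(i\xi)=\Gamma(\varkappa)\xi^{-\varkappa}\cos(\xi-\pi\varkappa/2)+O(\xi^{-2}),
\quad\xi\to\infty .
\]
So $\re\widehat b(i\xi)<0$ for some arbitrarily large $\xi$. Also
$\lambda\widehat b(\lambda)\to1$ as $|\lambda|\to\infty$ in $\re\lambda\ge0$. For
such $\xi$, the function $\arg\lambda-\gamma\arg(\lambda\widehat b(\lambda))$ is
continuous on the segment from $i\xi$ to $\xi+i\xi$. It exceeds $\pi/2$ at the
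first endpoint and is close to $\pi/4$ at the second. Hence it equals $\pi/2$ at
some $\lambda_0$ with $\re\lambda_0>0$, that is,
$(ik)^\alpha\widehat a(\lambda_0)=1$ for some $k>0$. Then
$\widehat{s_b}(\cdot,k)$ has a pole at $\lambda_0$, and the upper limit is at
least $\re\lambda_0$.
\end{proof}

The last two examples use the fact that the constants in Theorem \ref{main} (a)
are independent of the space and of the operator.

\begin{example}
Let $\alpha=1$ and let $A$ generate a contraction semigroup on a Hilbert space
$X$. Then for every convex kernel $b$ there is a resolvent family on $X$ itself,
and it is bounded by an absolute constant.

Indeed, (\ref{a2}) for the operator $ik$ on $\Complex$ says that
$|s_b(t,k)|\le C$. By the Sz.-Nagy dilation theorem, $S_1(t)=Pe^{itB}|_X$, where
$B$ is selfadjoint on a larger Hilbert space and $P$ is the orthogonal projection
onto $X$. The family $Ps_b(t,B)|_X$ is strongly continuous and bounded by $C$. By
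(\ref{H}) its Laplace transform is $H$, so it extends $S(t)$.
\end{example}

\begin{example}
Let $b\in\mathcal B$ and consider the viscoelastic wave equation
\[
u_t(t,x)=\int_0^tb(t-s)\Delta u(s,x)\,ds,\quad u(0,x)=u_0(x),\quad x\in\Real^n .
\]
Let $1\le p,q\le\infty$, $s\in\Real$ and $s_p:=(n-1)|1/p-1/2|$. Then in the scale
of Besov spaces
\[
\|u(t)\|_{B^s_{p,q}}\le Ce^{Ct}\|u_0\|_{B^{s+s_p}_{p,q}},
\]
with $C=C(n,p,q,s)$ independent of $b$. Thus a convex memory costs no derivatives
beyond those which the wave equation itself loses.

To see this, let $X_j$, $j\ge1$, be the space of $f\in L^p(\Real^n)$ with spectrum
in $2^{j-1}\le|k|\le2^{j+1}$. On $X_j$ the classical wave estimate (cf.\
\cite{Mi,Pe}) reads
\[
\|\cos(\tau\sqrt{-\Delta})\|\le C(1+2^j\tau)^{s_p}\le C2^{js_p}e^{s_p\tau}.
\]
Moreover $\|\Delta f\|_p$ is comparable to $4^j\|f\|_p$, so $[f]_{1/2,\infty}$ is
comparable to $2^j\|f\|_p$. Hence (\ref{a2}) with $\alpha=2$ and $X=X_j$ gives
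$\|S(t)\|_{B(X_j)}\le Ce^{Ct}2^{js_p}$. On the functions with spectrum in
$|k|\le2$ the operator $\Delta$ is bounded, and Theorem \ref{main} (b) applies.
The estimate follows by Littlewood--Paley decomposition.
\end{example}

\end{document}
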